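\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate,cite}

\def\QED{~\rule[-1pt]{5pt}{5pt}\par\medskip}
\newenvironment{proof}{{\bf Proof: \ }}{\hfill\QED}
\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pr}[1]{\mathbb{P}\left\{#1\right\}}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Probabilistic Contraction Theorem for Iterated Random Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many Monte Carlo algorithms replace a contraction map by a freshly sampled approximation at every step. Gupta, Jain and Glynn bounded the long-run probability that the resulting iterates lie far from the fixed point, and deduced that this probability vanishes as the sample size grows. Their proof compares the error with several Markov chains on the integers and computes an invariant distribution. In this paper, we prove their theorem, including its explicit bound, by computing one expectation. We subtract from the error the radius of a ball that accurate steps cannot leave, bound the mean of the excess by a geometric series, and apply Markov's inequality. The same argument gives a sharper bound and an estimate at every finite time, without assuming that the space is bounded.
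\end{abstract}

\section{Introduction}\label{sec:intro}
Consider a map $T$ of a complete metric space $(\mathcal X,\rho)$ into itself that satisfies
\[\rho(T(x),T(y))\leq\alpha\rho(x,y)\quad\text{for all }x,y\in\mathcal X,\]
where $\alpha\in[0,1)$. By Banach's theorem, $T$ has exactly one fixed point $x^\star$, which can be found by iterating $T$. When $T$ involves an expectation, an algorithm will often apply an estimate $\hat T^n_k$ at step $k$, built from $n$ new samples. Its iterates are then
\[\hat X^n_0=x_0,\qquad \hat X^n_{k+1}=\hat T^n_k(\hat X^n_k),\quad k\geq0.\]
For fixed $n$, these iterates generally keep fluctuating. The following notion from \cite{hjk,gjg} expresses that the fluctuations become small when $n$ is large.

\begin{definition}\label{def:pfp}
We call $\bar x\in\mathcal X$ a \textit{probabilistic fixed point} of the operators $(\hat T^n_k)$ if
\[\lim_{n\to\infty}\limsup_{k\to\infty}\;\pr{\rho(\hat X^n_k,\bar x)>\kappa}=0\]
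for all $x_0\in\mathcal X$ and $\kappa>0$.
\end{definition}

Gupta, Jain and Glynn \cite[Theorem 1]{gjg} showed that $x^\star$ has this property if the random operators contract with high probability, never expand apart from a bounded bias, and have a bounded and vanishing error at $x^\star$. They also gave an explicit bound on the inner limit for fixed $n$. Our aim is to give an elementary proof of their whole theorem. The following algorithm is a typical case.

\noindent\textit{Example 1:} Take a Markov decision problem with finite state and action sets $\mathcal S$ and $\mathcal A$, cost $c$, discount factor $\alpha$, and next state $g(s,a,Z)$, where $Z$ is noise. On $\mathbb R^{\mathcal S}$ with the supremum norm, the Bellman operator
\[[T(v)](s)=\min_{a\in\mathcal A}\big\{c(s,a)+\alpha\,\ex{v(g(s,a,Z))}\big\}\]
is a contraction. Empirical value iteration \cite{hjk} forms $\hat T^n_k$ by replacing the expectation with an average over $n$ new independent copies of $Z$.\hfill\QED

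\subsection{Related Work}
The classical theory of iterated random functions, surveyed in \cite{df}, concerns convergence to an invariant distribution. Two methods that estimate the distance to $x^\star$ are closer to this paper.

The first is stochastic dominance. Haskell, Jain and Kalathil \cite{hjk} dominate the error by a finite Markov chain. To handle unbounded spaces and random contraction coefficients, \cite{gjg} uses three successively larger chains on the integers. It obtains invariant distributions from Foster--Lyapunov criteria and solves the balance equations of the last chain by induction. This is the only earlier proof of the full theorem that we know. From these papers we take the one-step inequality \eqref{eqn:onestep}, the division into good and bad steps, and the idea of bounding the error by a scalar process.

The second is the standard practice of iterating a bound on the mean error and applying Markov's inequality. Gupta and Haskell \cite{gh} do this for random operators that contract up to an additive error. Bastianello et al.\ \cite{bmcd} obtain mean and high-probability bounds for inexact iterations in Hilbert spaces. Applied to the error itself, the mean argument yields the qualitative conclusion of \cite{gjg}. It cannot yield the explicit bound, as Example 2 below shows.

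We apply the mean argument instead to the excess of the error over the radius $\epsilon/\delta$. This radius is familiar from approximate value iteration \cite{bt}, where it bounds the limiting error of a $(1-\delta)$-contraction evaluated with accuracy $\epsilon$. The ingredients are thus classical. Our observation is that, after this shift, a first moment is enough to prove the theorem at full strength.

\subsection{Our Contribution}
The proof given here has three advantages.
\begin{enumerate}
\item It uses an induction, a geometric series, and the inequalities of Markov and Bernoulli. It needs no discretization, comparison theorem, or invariant distribution.
\item With $p$ and $\beta$ as in Theorem \ref{thm:main}, it improves the bound $p^{-\beta}-1$ to $\beta(p^{-1}-1)$. It also replaces the condition $p>2\beta/(2\beta+1)$ by $p>0$.
\item It gives a bound at every iteration. Hence it gives a finite sample complexity even when $\mathcal X$ is unbounded.
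\end{enumerate}

Section \ref{sec:main} states the theorem and its finite-time form, and Section \ref{sec:evi} applies them to Example 1. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} concludes.

\section{Main Results}\label{sec:main}
We work in the setting of \cite{gjg}. The random operators are defined on a probability space $(\Omega,\mathcal F,\mathbb P)$. They come with random variables $\hat\alpha^n_k\in[0,1]$ and $\hat\zeta^n_k\geq0$ such that
\begin{equation}\label{eqn:lip}
\rho(\hat T^n_k(x),\hat T^n_k(y))\leq\hat\alpha^n_k\rho(x,y)+\hat\zeta^n_k
\end{equation}
for all $x,y\in\mathcal X$. Given an initial point $x_0\in\mathcal X$, write
\[E^n_k:=\rho(\hat X^n_k,x^\star),\qquad W^n_k:=\rho(\hat T^n_k(x^\star),x^\star)+\hat\zeta^n_k.\]
The hypotheses are those of \cite[Assumption 1]{gjg}.

\begin{assumption}\label{assm:main}
\begin{enumerate}[(i)]
\item The metric space $\mathcal X$ is complete.
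\item $T$ is a contraction with coefficient $\alpha<1$ and fixed point $x^\star$.
\item For each $n$, the operators $\hat T^n_k$, together with their coefficients $(\hat\alpha^n_k,\hat\zeta^n_k)$, are independent and identically distributed (i.i.d.) in $k$. In particular, so are the pairs $(\hat\alpha^n_k,W^n_k)$.
\item $\pr{\hat\alpha^n_k\geq1-\delta}\to0$ as $n\to\infty$, for all $k$ and all $\delta\in(0,1-\alpha)$.
\item $\pr{W^n_k\geq\epsilon}\to0$ as $n\to\infty$, for all $k$ and all $\epsilon>0$.
\item For some constant $\bar w>0$, we have $W^n_k\leq\bar w$ almost surely for all $n$ and $k$.
\end{enumerate}
\end{assumption}

Given $\epsilon>0$ and $\delta\in(0,1]$, we call step $k$ \textit{good} if the event
\[G^n_k:=\{\hat\alpha^n_k\leq1-\delta,\ W^n_k\leq\epsilon\}\]
occurs, and \textit{bad} otherwise. The result to be proved is the following.

\begin{theorem}[Gupta, Jain and Glynn]\label{thm:main}
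Let Assumption \ref{assm:main} hold. Let $\kappa,\epsilon,\delta>0$ satisfy
\begin{equation}\label{eqn:B}
\epsilon\leq\frac{\kappa(1-\alpha)}{2},\qquad \delta\leq1-\alpha,\qquad \left\lceil\frac2\delta\right\rceil\leq\frac\kappa\epsilon,
\end{equation}
and put $\beta:=\lceil\bar w/\epsilon\rceil$. Whenever $n$ and $p$ satisfy $2\beta/(2\beta+1)<p\leq\inf_k\pr{G^n_k}$, we have
\begin{equation}\label{eqn:main}
\limsup_{k\to\infty}\;\pr{E^n_k>\kappa}\leq\frac{1-p^\beta}{p^\beta}.
\end{equation}
Moreover, for every $\kappa>0$,
\begin{equation}\label{eqn:limit}
\lim_{n\to\infty}\limsup_{k\to\infty}\;\pr{E^n_k>\kappa}=0,
\end{equation}
and $x^\star$ is the only probabilistic fixed point of $(\hat T^n_k)$.
\end{theorem}

We obtain it by letting $k\to\infty$ in the next estimate.

\begin{theorem}\label{thm:finite}
Let Assumption \ref{assm:main}(i)--(iii) and (vi) hold. Fix $n$, $\epsilon>0$, $\delta\in(0,1]$, and $0<p\leq\inf_k\pr{G^n_k}$. Then, for all $\kappa>\epsilon/\delta$ and $k\geq0$,
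\begin{equation}\label{eqn:finite}
\pr{E^n_k\geq\kappa}\leq\frac{1}{\kappa-\epsilon/\delta}\left[(1-p\delta)^kE^n_0+\frac{(1-p)\bar w}{p\delta}\right].
\end{equation}
\end{theorem}

The good steps contribute no additive term to the bracket in \eqref{eqn:finite}. The next example shows why this matters.

\noindent\textit{Example 2:} On $\mathbb R$, let $T(x)=x/2$ and $\hat T^n_k(x)=x/2+1/n$, with $\hat\alpha^n_k=1/2$ and $\hat\zeta^n_k=0$. Fix $n$ and take $\delta=1/2$, $\epsilon=1/n$ and $\kappa=4/n$, which satisfy \eqref{eqn:B}. Every step is good, so we may take $p=1$, and the right side of \eqref{eqn:main} is $0$. However, $E^n_k\to\kappa/2$, so Markov's inequality for $E^n_k$ gives only $1/2$ in the limit.\hfill\QED

\subsection{Sample Complexity}
Theorem \ref{thm:finite} tells us how accurate each step must be and how many steps to run.

\begin{corollary}\label{cor:sample}
Let Assumption \ref{assm:main} hold. Fix $\kappa>0$, $\xi\in(0,1)$, $\delta\in(0,1]$ and $D>0$ with $\rho(x_0,x^\star)\leq D$. Put $\epsilon:=\kappa\delta/2$. Then $\pr{E^n_k\geq\kappa}\leq\xi$ whenever
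\[\pr{G^n_0}\geq\max\left\{\frac12,\,1-\frac{\xi\kappa\delta}{8\bar w}\right\},\qquad k\geq\frac2\delta\log\frac{4D}{\kappa\xi}.\]
\end{corollary}
\begin{proof}
See Subsection \ref{sub:sample}.
\end{proof}

\section{Application to Empirical Value Iteration}\label{sec:evi}
As an illustration, return to Example 1 with $c\not\equiv0$, and put $\bar w:=2\|c\|_\infty/(1-\alpha)$. Inequality \eqref{eqn:lip} holds with $\hat\alpha^n_k=\alpha$ and $\hat\zeta^n_k=0$. The fixed point $v^\star$ satisfies $\|v^\star\|_\infty\leq\bar w/2$. The variable $W^n_k$ is at most the largest deviation, over all $(s,a)$, of the sample average of $v^\star(g(s,a,Z))$ from its mean. In particular, $W^n_k\leq\bar w$.

By Hoeffding's inequality \cite{hoeffding}, an average of $n$ i.i.d.\ variables in an interval of length $\bar w$ deviates from its mean by $\epsilon$ or more with probability at most $2e^{-2n\epsilon^2/\bar w^2}$. A union bound gives
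\[\pr{W^n_k\geq\epsilon}\leq2|\mathcal S||\mathcal A|e^{-2n\epsilon^2/\bar w^2},\]
so Assumption \ref{assm:main} holds. Start from the zero function and let $0<\kappa\leq\bar w$. By Corollary \ref{cor:sample} with $\delta=1-\alpha$ and $D=\bar w/2$, the error is below $\kappa$ with probability at least $1-\xi$ once
\begin{align*}
n&\geq\frac{2\bar w^2}{\kappa^2(1-\alpha)^2}\log\frac{16|\mathcal S||\mathcal A|\bar w}{\xi\kappa(1-\alpha)},\\
k&\geq\frac{2}{1-\alpha}\log\frac{2\bar w}{\kappa\xi}.
\end{align*}

\section{Proofs of the Main Results}\label{sec:proofs}
\subsection{Proof Technique}
The radius $r:=\epsilon/\delta$ solves $(1-\delta)r+\epsilon=r$. A good step therefore shrinks the excess of the error over $r$ by the factor $1-\delta$ and adds nothing to it. A bad step adds at most $\bar w$. We record this in a scalar process and take its mean.

\subsection{Proof of Theorem \ref{thm:finite}}
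We drop the superscript $n$. The triangle inequality through $\hat T_k(x^\star)$ and \eqref{eqn:lip} give
\begin{equation}\label{eqn:onestep}
E_{k+1}\leq\hat\alpha_kE_k+W_k.
\end{equation}
Put $r:=\epsilon/\delta$, $R_0:=E_0$, and
\[R_{k+1}:=\begin{cases}(1-\delta)R_k&\text{if step $k$ is good},\\ R_k+\bar w&\text{if step $k$ is bad}.\end{cases}\]
Then $E_k\leq r+R_k$ almost surely, by induction on $k$. Indeed, at a good step \eqref{eqn:onestep} gives
\[E_{k+1}\leq(1-\delta)(r+R_k)+\epsilon=r+R_{k+1},\]
and at a bad step, since $\hat\alpha_k\leq1$ and $W_k\leq\bar w$, it gives
\[E_{k+1}\leq r+R_k+\bar w=r+R_{k+1}.\]

The variable $R_k$ is a nonnegative function of the indicators of $G_0,\ldots,G_{k-1}$, so it is independent of $G_k$. Writing $q:=\pr{G_k}\geq p$, we get
\begin{align*}
\ex{R_{k+1}}&=(1-q\delta)\ex{R_k}+(1-q)\bar w\\
&\leq(1-p\delta)\ex{R_k}+(1-p)\bar w.
\end{align*}
Iterating and summing the geometric series yields
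\[\ex{R_k}\leq(1-p\delta)^kE_0+\frac{(1-p)\bar w}{p\delta}.\]
Now \eqref{eqn:finite} follows from Markov's inequality:
\[\pr{E_k\geq\kappa}\leq\pr{R_k\geq\kappa-r}\leq\frac{\ex{R_k}}{\kappa-r}.\]
\hfill\QED

\subsection{Proof of Theorem \ref{thm:main}}
The last condition in \eqref{eqn:B} gives $\kappa\delta-\epsilon\geq\epsilon$. Letting $k\to\infty$ in \eqref{eqn:finite}, we obtain
\begin{align*}
\limsup_{k\to\infty}\;\pr{E^n_k\geq\kappa}&\leq\frac{\bar w}{\kappa\delta-\epsilon}\cdot\frac{1-p}{p}\\
&\leq\beta\,(p^{-1}-1)\leq p^{-\beta}-1.
\end{align*}
The last step is Bernoulli's inequality $1+\beta t\leq(1+t)^\beta$ at $t=p^{-1}-1\geq0$. This proves \eqref{eqn:main}.

Next, given $\kappa>0$, choose $\delta=(1-\alpha)/2$ and $\epsilon=\kappa/\lceil2/\delta\rceil$. These satisfy \eqref{eqn:B}. By Assumption \ref{assm:main}(iii)--(v), $p_n:=\pr{G^n_k}$ does not depend on $k$, and
\[1-p_n\leq\pr{\hat\alpha^n_k>1-\delta}+\pr{W^n_k>\epsilon}\to0\]
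as $n\to\infty$. Since $\beta$ does not depend on $n$, taking $p=p_n$ in \eqref{eqn:main} proves \eqref{eqn:limit}. As $x_0$ was arbitrary, $x^\star$ is a probabilistic fixed point.

Finally, let $\bar x\neq x^\star$ and $\kappa=\rho(\bar x,x^\star)/3$. No point is within distance $\kappa$ of both $\bar x$ and $x^\star$, so
\[\pr{\rho(\hat X^n_k,\bar x)>\kappa}\geq1-\pr{E^n_k>\kappa}.\]
By \eqref{eqn:limit}, the double limit in Definition \ref{def:pfp} equals $1$ for $\bar x$. Thus $\bar x$ is not a probabilistic fixed point.\hfill\QED

\begin{remark}
The only expectation taken is that of $R_k$, which is measurable and has finitely many values. Hence $\mathcal X$ need not be separable. If the distances involving $\hat X^n_k$ are not known to be measurable, both proofs remain valid with outer probabilities.
\end{remark}

\subsection{Proof of Corollary \ref{cor:sample}}\label{sub:sample}
Apply \eqref{eqn:finite} with $p=\pr{G^n_0}\geq1/2$. Since $\kappa-\epsilon/\delta=\kappa/2$ and $1-p\delta\leq e^{-\delta/2}$,
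\[\pr{E^n_k\geq\kappa}\leq\frac{2D}{\kappa}e^{-k\delta/2}+\frac{4(1-p)\bar w}{\kappa\delta}.\]
By hypothesis, each term is at most $\xi/2$.\hfill\QED

\section{Conclusions}\label{sec:conclusion}
The probabilistic contraction theorem of Gupta, Jain and Glynn follows from a first-moment estimate once the error is measured from the ball of radius $\epsilon/\delta$ around the fixed point. The hypotheses are unchanged, so every algorithm for which they have been verified also satisfies the finite-time bound \eqref{eqn:finite}. Independence enters the proof only in computing $\ex{R_{k+1}}$, which makes that step a natural starting point for treating dependent samples.

\end{document}
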